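\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathbb O}
\newcommand{\Ring}{\mathcal R}
\newcommand{\Ot}{\tilde O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lat}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Decoding One-point Hermitian Codes Faster Than\\ Dense Module Minimisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known fast list decoders for one-point Hermitian codes of length $n=q^3$ have exponent $(2+\omega)/3$ in $n$, where $\omega>2$ is an exponent for matrix multiplication.
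We lower this exponent by a positive constant for every prime power $q$, primes included, with no loss in the Guruswami--Sudan radius.
The gain comes from a Las Vegas algorithm for matrix Pad\'e problems of low displacement rank, which is polynomially faster than the algorithms for unstructured input.
The constant is very small and depends on $\omega$.
\end{abstract}

\section{Introduction}

This article concerns the cost of Guruswami--Sudan decoding \cite{GS} of one-point Hermitian codes.
Lee and O'Sullivan \cite{LO} obtained the interpolation polynomial from an explicit module, and Beelen and Brander \cite{BB} computed it in quadratic time by row reduction over $\F_{q^2}[x]$.
Nielsen and Beelen \cite{NB} brought in the row reduction of Giorgi, Jeannerod and Villard \cite{GJV} and reached $\Ot(\ell^\omega s\,n^{(2+\omega)/3})$ field operations.
Here $s$ is the multiplicity, $\ell$ is the list size, and $\Ot$ hides logarithmic factors, including those in the field size.
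Throughout, $\omega\in(2,3]$ is any number such that $N\times N$ matrices over all finite fields can be multiplied in $O(N^\omega)$ operations.

Later work extended this to all algebraic geometry codes and replaced $\ell^\omega s$ by $\ell^{\omega-1}s^2$ \cite{BRS,BN,HHM}; see also \cite{PBR} for Power decoding.
For Hermitian codes all these algorithms have the exponent $(2+\omega)/3$.
Faster decoders exist for few errors \cite{Li} and for bursts \cite{LLMWX}.
The exponent is that of minimising a \emph{dense} $q\times q$ polynomial matrix of degree $q^2$, and structured linear solvers \cite{BJS,KN} arrive at the same cost.
These methods use multiplication by $x$ and ignore multiplication by $y$, which makes the polynomial matrix itself close to Toeplitz.
Structure of this second kind has been exploited for resultants and Hermite forms \cite{Villard,BNP}.

We exploit it to find vectors of small degree, and obtain a list decoder with expected cost
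\[
 \Ot\big(\ell^{\omega-1}s^2\,n^{(2+\omega)/3-c}\big),\qquad c=c(\omega)>0,
\]
for all $q$, all rates and all received words (Theorem~\ref{thm:main}).
The gain adds to any improvement of matrix multiplication short of exponent $2$, such as the recent bound $9/4$ presented in \cite{BLi}.
We stress that our $c$ is minute and tends to $0$ with $\omega-2$.
The algorithm is not meant for practical use.

The idea is to cut a basis into $k$ blocks and repeatedly minimise two adjacent blocks.
The dimension of the subproblems is smaller by a factor about $k$, while their total degree is larger by a factor about $k^2$.
This is a saving because $k^2$ is much less than $k^\omega$.
For dense matrices it is lost in updating the basis.
We keep the updates cheap by building each new basis from a few short vectors and their shifts.
Such bases span only submodules, and the resulting error is removed by a further, small subproblem.
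Blockwise reduction is familiar from integer lattices \cite{KoyS,NS}.
Closest in spirit is the heuristic algorithm of Kirchner, Espitau and Fouque for cyclotomic lattices \cite{KEF}, which also recurses on the dimension and rebuilds structured bases from short vectors.
It needs a tower of subfields, and for prime $q$ the extension $\F_{q^2}(x,y)/\F_{q^2}(x)$ has no intermediate field.

Section~\ref{sec:codes} recalls the codes and what we need from \cite{NB}.
Section~\ref{sec:hankel} introduces the structured linear systems and relates them to module minimisation.
Section~\ref{sec:block} contains the faster solver, and Section~\ref{sec:gs} applies it to decoding.
The proofs of two technical lemmas are in the appendices.

\section{One-point Hermitian Codes}\label{sec:codes}

Let $\Ring=\F_{q^2}[x,y]/(y^q+y-x^{q+1})$.
We write its elements in the basis $x^iy^j$ with $0\le j<q$, and give the monomial $x^iy^jz^t\in\Ring[z]$ the \emph{weight} $qi+(q+1)j+tm$.
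The weight of a polynomial is the largest weight of its monomials.
The curve has genus $g=q(q-1)/2$ and $n=q^3$ affine rational points $P_1,\dots,P_n$.
For $2g-2<m<n$, the one-point Hermitian code consists of the words $(f(P_i))_i$ with $f\in\Ring$ of weight at most $m$.
The function $G=x^{q^2}-x$ has a simple zero at each $P_i$ and no other zeroes.

Fix a received word $(z_1,\dots,z_n)$.
An \emph{interpolation polynomial} for $(s,\ell,\tau)$ is a non-zero $Q\in\Ring[z]$ of $z$-degree at most $\ell$ and weight less than $s(n-\tau)$ which vanishes with multiplicity at least $s$ at every $(P_i,z_i)$.
Every $f$ whose codeword is within distance $\tau$ of the received word then satisfies $Q(f)=0$ \cite{GS}.

\begin{definition}
The triple $(s,\ell,\tau)$ of positive integers is \emph{admissible} if $s\le\ell$, $\ell m<s(n-\tau)$, and more than $n\binom{s+1}2$ monomials have $z$-degree at most $\ell$ and weight less than $s(n-\tau)$.
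\end{definition}

These are the standing assumptions of \cite{NB}; the last one guarantees that $Q$ exists.
Since $m\ge q^2-q-1$, they imply $\ell=O(sq)$.

\begin{proposition}[{\cite[Section II and Appendix A]{NB}}]\label{prop:NB}
An $R\in\Ring$ of $x$-degree less than $q^2$ with $R(P_i)=z_i$ for all $i$ can be computed in $\Ot(n)$ operations.
If $Q\neq0$ has $z$-degree at most $\ell$ and weight at most $d$, then its roots in $\Ring$ of weight at most $m$ can be computed in $\Ot(\ell^2d+\ell d^2/q^2+\ell q^4)$ operations.
\end{proposition}

\section{Hankel Systems and Module Minimisation}\label{sec:hankel}

This section and the next do not involve codes.
Let $\F$ be a finite field, $\K=\F((x^{-1}))$ and $\OO=\F[[x^{-1}]]$.
Vectors are rows.
For a matrix $A$ over $\K$, let $\deg A$ be the largest degree of an entry, $[A]$ the polynomial part, and $\{A\}=A-[A]$.
For an integer vector $w$, let $x^w$ be the diagonal matrix with entries $x^{w_j}$ and $\sum w$ the sum of the entries.
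Inequalities, absolute values and $w_+=\max(w,0)$ are taken entrywise.

\subsection{Lattices}

A \emph{lattice} is the $\F[x]$-row space $\Lambda=\lat M$ of some $M\in\GL_N(\K)$.
Its vectors of degree at most $\theta$ form a finite $\F$-space $\Lambda_{\le\theta}$.
A matrix $B$ is \emph{reduced with degrees $w$} if $x^{-w}B\in\GL_N(\OO)$; then $\deg(uB)=\max_j(\deg u_j+w_j)$ for all $u\in\K^N$.

We use the following standard facts.
Every lattice has a reduced basis.
Its sorted degrees $\lambda_1\le\dots\le\lambda_N$ are the \emph{minima}: $\lambda_j$ is the least $\theta$ for which $\Lambda_{\le\theta}$ contains $j$ vectors independent over $\K$.
They sum to $\deg\det M$ and are unchanged if $M$ is multiplied on the right by an element of $\GL_N(\OO)$.
In passing to a sublattice $\Gamma$ no minimum decreases, and their sum grows by the \emph{index} $\dim_\F\Lambda/\Gamma$.

\begin{lemma}\label{lem:tri}
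Let $T$ be lower triangular with diagonal $x^\sigma$, and let $\lambda$ be the minima of $\lat T$.
For all $j$ and all integers $\theta$,
\[
 \lambda_1+\dots+\lambda_j\le\sigma_1+\dots+\sigma_j,\qquad
 \sum(\theta-\lambda)_+\le\sum(\theta-\sigma)_+,\qquad
 \sum(\lambda-\theta)_+\le\sum(\sigma-\theta)_+ .
\]
\end{lemma}
\begin{proof}
The first $j$ rows span a lattice in $\K^j$ whose minima are at least $\lambda_1,\dots,\lambda_j$ and sum to $\sigma_1+\dots+\sigma_j$.
The left side of the second inequality is $\dim\lat T_{\le\theta-1}$.
If $\deg uT<\theta$ and $u_j$ is the last non-zero entry of $u$, then $\deg u_j<\theta-\sigma_j$, which bounds this dimension by the right side.
The third inequality follows since $\sum\lambda=\sum\sigma$.
\end{proof}

Let $A$ have $N$ rows and let $x^PA$ be polynomial.
Put
\[
 \Lambda(A,w)=\{ux^w : u\in\F[x]^N,\ uA\text{ is polynomial}\}.
\]
This lattice lies between $x^P\lat{x^w}$ and $\lat{x^w}$.
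Its index in the latter does not depend on $w$ and is denoted $\ind A$.
It vanishes for polynomial $A$, is subadditive under sums and under juxtaposition of columns, and does not grow when $A$ is multiplied on the left by a polynomial matrix.
Moreover
\begin{equation}\label{eq:ind}
 \ind A\le P\rank A,
\end{equation}
since the quotient of $\F[x]^N$ by the left kernel of $A$ is free of that rank.

\subsection{Structured Matrices}

Let $S$ denote the shift matrix of any size, with ones just above the diagonal and zeroes elsewhere.
We use the displacement rank of \cite{KKM}.

\begin{definition}
A matrix $A$ over $\F[x,x^{-1}]$ has \emph{type} $(r,P)$ if it is stored together with a factorisation $SA-AS=XY$, where $X$ has $r$ columns, and all exponents of $x$ in $A,X,Y$ lie in $[-P,P]$.
\end{definition}

For example, $x^w$ has type $(r,P)$ if $|w|\le P$ and $w$ consists of $r$ constant runs.
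The next lemma is proved in Appendix~\ref{app:arith}.

\begin{lemma}\label{lem:arith}
For matrices of size at most $N$ and type $(r,P)$ with $r\le N$, the following can be computed with type $(O(r),O(P))$ in $\Ot(r^{\omega-2}N^2P+N^\omega)$ operations:
sums, products, contiguous submatrices, $2\times2$ block matrices, and, for $E\in\GL_N(\OO)$, an approximation of $E^{-1}$ with error of degree less than $-P$.
The same bound covers multiplication by $r$ vectors with exponents in $[-P,P]$.
\end{lemma}

Let $Z$ be a constant matrix which differs from $S$ in at most $r$ rows.
If $A$ is square of type $(r,P)$, then we also have $ZA-AZ=XY$ with $O(r)$ columns in $X$, and
\begin{equation}\label{eq:shift}
 Z^jA=AZ^j+\sum_{t<j}Z^tX\,YZ^{j-1-t}.
\end{equation}
We call the rows $v,vZ,\dots,vZ^{i-1}$ the \emph{$Z$-string} of $v$ of length $i$.
If $B$ consists of $r$ strings, then $SB-BZ$ vanishes outside their last rows, so $B$ has displacement rank $O(r)$.
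The same holds for strings of columns $Z^{i-1}v^\top,\dots,Zv^\top,v^\top$.

To show that random strings are independent we use an argument of Flanders \cite{Flanders}.

\begin{lemma}\label{lem:flanders}
Let $\phi:\mathcal A\times\mathcal W\to\mathcal V$ be a bilinear map of finite-dimensional spaces over a field with more than $\dim\mathcal A$ elements.
If $\phi(\cdot,w)$ is injective for no $w$, then $\phi(a,\mathcal W)\subseteq\phi(\mathcal A,w_0)$ for some $a\ne0$ and some $w_0$.
\end{lemma}
\begin{proof}
Let $\phi(\cdot,w_0)$ have maximal rank $\nu$.
Choose $a\neq0$ in its kernel and a basis $\phi(a_1,w_0),\dots,\phi(a_\nu,w_0)$ of its image.
Suppose that $\phi(a,w)$ is outside this image.
Then $\phi(a,w)$ and the $\phi(a_j,w_0+tw)$ are independent for $t=0$, hence for all but at most $\nu$ values of $t$, and so for some $t\ne0$.
As $\phi(a,w_0+tw)=t\phi(a,w)$, this contradicts maximality.
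\end{proof}

\begin{lemma}\label{lem:strings}
Let $i$ divide $N<|\F|$, and let $Z$ be block diagonal, each block being the companion matrix of an irreducible polynomial of degree at least $i$.
Let $\Gamma\subset\K^N$ be a lattice with minima $\lambda$, and let $\mathcal T$ be a finite set of integers with $\max\mathcal T\ge\lambda_N$.
Write $\hat\lambda_j$ for $\lambda_j$ rounded up to an element of $\mathcal T$.
Suppose we have $N/i$ independent uniform samples of $\Gamma_{\le\theta}$ for each $\theta\in\mathcal T$.
Then, except with probability $|\mathcal T|N/|\F|$, we can select $N/i$ of the samples whose $Z$-strings of length $i$ form a reduced matrix with non-decreasing degrees
\[
 w_j\le\hat\lambda_{\min(j+i,N)}.
\]
The selection costs $\Ot(|\mathcal T|N^\omega)$ operations.
\end{lemma}
\begin{proof}
Go through $\mathcal T$ in increasing order.
Call the coefficient of $x^\theta$ in a sample of $\Gamma_{\le\theta}$ its leading vector.
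At each $\theta$, accept the longest initial sequence of samples for which the strings of all accepted leading vectors stay independent.

The leading vectors at $\theta$ are uniform in a space $\mathcal W\subseteq\F^N$ of dimension $\#\{j:\lambda_j\le\theta\}$.
Let $\mathcal S$ be the span of the strings of leading vectors accepted so far, and suppose $\dim\mathcal S+i\le\dim\mathcal W$.
We claim that some vector of $\mathcal W$ has a string independent modulo $\mathcal S$.
Otherwise apply Lemma~\ref{lem:flanders} to $(a,w)\mapsto w\,a(Z)\bmod\mathcal S$, where $\deg a<i$.
It gives $a\ne0$ with $\dim\mathcal W a(Z)<\dim\mathcal S+i$, which is impossible because $a(Z)$ is invertible.
By the Schwartz--Zippel lemma, the next sample is thus accepted except with probability $i/|\F|$.
So string number $t$ has been accepted once a threshold $\theta\ge\lambda_{ti}$ has been treated.
\end{proof}

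\subsection{Hankel Systems}

\begin{definition}
Let $\Theta$ be a $D_1\times D_2$ matrix over $\K$, $\alpha\in\mathbb N_0^{D_1}$ and $\beta\in\mathbb N_0^{D_2}$.
The \emph{Hankel system} $(\Theta,\alpha,\beta)$ is the $\F$-linear map which sends $u\in\F[x]^{D_1}$ with $\deg u_j<\alpha_j$ to the coefficients of $x^{-1},\dots,x^{-\beta_j}$ in $(u\Theta)_j$, for all $j$.
It has \emph{parameters} $(D,\delta,r)$, where $1\le r\le D$, if $D_1,D_2\le D$, the matrix $\Theta$ has type $(r,\delta)$, and each of $\alpha,\beta$ is bounded by $\delta$ and consists of at most $r$ monotone runs.
To \emph{solve} it is to find preimages of up to $r$ given elements of its image.
\end{definition}

A solver also samples the kernel.
Choose $u$ uniformly and subtract the computed preimage of its image.
The solver sees only the images, so the differences are uniform in the kernel and independent of each other.
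In particular, $\Lambda(A,w)_{\le\theta}$ is sampled by solving
\begin{equation}\label{eq:sample}
 \big(A,\ (\theta+1-w)_+,\ (P,\dots,P)\big),\qquad\text{a system of rank at most }\ind A.
\end{equation}

A system of small rank can be replaced by one of small degree.
Appendix~\ref{app:compress} proves this with random Toeplitz multipliers, in the manner of \cite{KalS}.

\begin{lemma}\label{lem:compress}
Solving a system with parameters $(N,P,r)$ and rank at most $NK$, where $1\le K\le P$, reduces to solving one with parameters $(4N,3K,r')$, where $r'=O(rP^2/K^2)$, provided that $r'\le N$.
The reduction costs $\Ot(r'^{\,\omega-2}N^2P+N^\omega)$ operations and fails with probability at most $2NK/|\F|$.
\end{lemma}

We now connect Hankel systems with lattices, in both directions.
Given $M\in\GL_N(\K)$, $t\in\K^N$ and $e\in\mathbb N_0^N$, consider the problem
\begin{equation}\label{eq:cvp}
 \text{find $a\in\F[x]^N$ with $\deg(aM-t)_j<e_j$ for all $j$.}
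\end{equation}
Take a Hankel system, padded so that $\Theta$ is square, and write a right-hand side as a vector $t_0$ over $x^{-1}\F[x^{-1}]$.
For any $\alpha'\le\alpha$ and $\beta'\ge\beta$, its solutions are the second halves of the solutions of \eqref{eq:cvp} for
\begin{equation}\label{eq:tent}
 M=\begin{pmatrix}x^{\beta'}&0\\ \Theta x^{\beta'}&x^{-\alpha'}\end{pmatrix},\qquad
 t=(t_0x^{\beta'},0),\qquad e=(\beta'-\beta,\ \alpha-\alpha').
\end{equation}

\begin{lemma}\label{lem:cvp}
Let $U$ be polynomial and let $B=UM$ be reduced with degrees $w$.
If \eqref{eq:cvp} has a solution of degree less than $P$, then a solution is obtained by solving
\[
 \Big(\begin{pmatrix}M\\-I\end{pmatrix}B^{-1},\ (P,\dots,P,e),\ w_+\Big),
\]
a system of rank at most $\deg\det U+\sum e$.
Likewise $\lat M_{\le\theta}$ is sampled by solving a system of rank at most $\deg\det U$.
\end{lemma}
\begin{proof}
Let $\psi(v)$ list the coefficients of $x^{-1},\dots,x^{-w_j}$ in $(vB^{-1})_j$, for all $j$.
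Then $\psi(v)=0$ exactly when $\deg(\{vB^{-1}\}B)<0$.
In particular $\psi$ vanishes on $\lat B$ and on vectors of negative degree.
The system is the map $(a,z)\mapsto\psi(aM-z)$, so its rank is as claimed.
If $a^*$ solves \eqref{eq:cvp}, then $(a^*,[a^*M-t])$ maps to $\psi(t)$.
Given any preimage $(a,z)$ of $\psi(t)$, put $v=aM-z-t$ and $a'=a-[vB^{-1}]U$.
Then $a'M-t=z+\{vB^{-1}\}B$, so $a'$ solves \eqref{eq:cvp}.

For sampling, scale $M$ so that $\theta=-1$, and take $e=0$ and $P>\deg M^{-1}$.
Choose $a^*$ uniformly of degree less than $P$ and put $t=[a^*M]$.
Then $(a^*-a')M$ is uniform in $\lat M_{\le-1}$.
\end{proof}

\begin{proposition}\label{prop:dense}
A system with parameters $(D,\delta,r)$ can be solved in an expected $\Ot(D^\omega\delta)$ operations.
\end{proposition}
\begin{proof}
Use \eqref{eq:tent} with $e=0$.
A reduced basis $B$ of $\lat M$ is computed within this cost by \cite{GJV}.
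By the previous proof, $[tB^{-1}]BM^{-1}$ solves \eqref{eq:cvp}.
\end{proof}

\section{Blockwise Minimisation}\label{sec:block}

Our improvement of Proposition~\ref{prop:dense} is the following.

\begin{theorem}\label{thm:hankel}
There is $c_0=c_0(\omega)$ with $0<c_0\le\omega-2$ such that a Hankel system with parameters $(D,\delta,r)$ over any finite field can be solved by a Las Vegas algorithm in an expected
\[
 \Ot\big(D^\omega\delta\,L^{-c_0}\big)\text{ operations},\qquad L=\min(\delta,\,D/r).
\]
\end{theorem}

It follows by iterating a reduction which halves the quantity $D^\omega\delta$.

\begin{proposition}\label{prop:halve}
There are constants $C\ge2$ and $L_0$, depending only on $\omega$, with the following property.
If $L\ge L_0$, then a system with parameters $(D,\delta,r)$ can be solved by solving, one after another, at most $C$ systems with parameters $(D_\nu,\delta_\nu,r_\nu)$.
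Each parameter is within a factor $C$ of the original one, and
\[
 \sum_\nu D_\nu^\omega\delta_\nu\le\tfrac12D^\omega\delta .
\]
The remaining work is $\Ot(r^{\omega-2}D^2\delta+D^\omega)$, and the reduction fails with probability $O(D\delta/|\F|)$.
\end{proposition}

We fix conventions for the proof, which occupies the next four subsections.
We choose a large power of two $k$, then a small $\eps>0$, and then a large $L_0$.
Constants hidden by $O$ are absolute, those hidden by $O_k$ may depend on $k$ but \emph{not} on $\eps$, and those hidden by $O_{k,\eps}$ may depend on both.
Let $N$ be the power of two with $2D\le N<4D$, and put
\[
 b=N/k,\qquad \Delta_0=b\delta/k^4,\qquad \eta=1/\log k .
\]
\begin{itemize}
\item A matrix is \emph{structured} if it has type $(O_{k,\eps}(r),O_k(\delta))$.
\item A quantity is \emph{negligible} if it is $O_k(\eps N\delta)$.
\item A \emph{call of size $N'$ and rank $\Delta$} solves a system with parameters $(O(N'),O_k(\delta),O_{k,\eps}(r))$ whose rank is at most $\Delta$.
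We always take $\Delta\ge\eps^2N\delta$.
Lemma~\ref{lem:compress} turns a call into a system which contributes $O(N'^{\,\omega-1}\Delta)$ to $\sum D_\nu^\omega\delta_\nu$.
\end{itemize}
Each lemma below enlarges the hidden constants, but the lemmas are applied only $O_k(1)$ times.
We may therefore choose $\eps$ so that every negligible quantity is at most $\Delta_0/2$.
We choose $L_0$ so that $\eps^2\delta\ge1$, all string lengths below are at least $1$, and all displacement ranks are at most $b$.

\subsection{From Samples to a Structured Basis}

\begin{lemma}\label{lem:basis}
Let $M$ have size $N'\in\{2b,N\}$, with $M$ and $M^{-1}$ structured.
Let $\Gamma\subseteq\lat M$ be a lattice whose minima $\lambda$ are $O_k(\delta)$.
Suppose we know integers $\rho,\theta_0$ with $\delta\le\rho\le k^3\delta$ and $|\theta_0|\le2\rho$, and numbers $\kappa\ge\Delta\ge\Delta_0$, such that
\[
 \lambda_1\ge-\rho,\qquad \sum(\lambda-\rho)_+\text{ is negligible},\qquad \sum|\lambda-\theta_0|\le\kappa .
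\]
Then we can compute a structured polynomial matrix $U$ such that $UM$ is reduced, its degrees $w$ are non-decreasing with $O_{k,\eps}(r)$ constant runs, and
\[
 \sum w\le\sum\lambda+\Delta,\qquad \sum(w-\rho-\delta)_+\text{ is negligible}.
\]
This uses $O_{k,\eps}(r)$ samples of $\Gamma_{\le\theta}$ for each of $O((\kappa/\Delta)\log k)$ thresholds $\theta=O_k(\delta)$, and further calls of size $N'$ whose total rank is negligible.
\end{lemma}
\begin{proof}
\emph{Thresholds.}
Choose $\mathcal T\subseteq[-\rho,\rho+\delta]$, containing $\rho+\delta$, so that each integer $\theta$ in this interval is rounded up by at most
$\frac{\Delta}{4\kappa}(|\theta-\theta_0|+\kappa/N')$.
With gaps growing geometrically away from $\theta_0$, this takes
$O((\kappa/\Delta)\log(2+\rho N'/\kappa))=O((\kappa/\Delta)\log k)$ points.
Rounding the minima which lie in the interval adds at most $\Delta/2$ in total.
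Add one last threshold of size $O_k(\delta)$ which is at least $\lambda_{N'}$.
Only $O_k(\eps N)$ minima exceed $\rho+\delta$, so rounding these adds a negligible amount.

\emph{A reduced matrix almost inside the lattice.}
Let $Z$ be the companion matrix of an irreducible polynomial of degree $N'$.
Write $ZM^{-1}-M^{-1}Z=XY$ with $r_1\ge r$ columns in $X$, and let $i$ be the largest power of two not exceeding $\eps^2N'/r_1$.
Lemma~\ref{lem:strings} gives a reduced matrix $B$ made of $N'/i=O_{k,\eps}(r)$ strings, so $B$ is structured.
Its degrees $w'$ are non-decreasing, and
\begin{equation}\label{eq:wprime}
 \sum w'\le\sum\lambda+\Delta/2+\text{negligible},\qquad \sum(w'-\rho-\delta)_+\text{ is negligible}.
\end{equation}
Put $V=BM^{-1}$.
The first vector $v$ of each string lies in $\lat M$, so $vM^{-1}Z^j$ is polynomial.
By \eqref{eq:shift}, the row $vZ^jM^{-1}$ of $V$ differs from it by a combination of the rows of $YZ^t$, $t<i$.
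Hence $V$ is the sum of a polynomial matrix and a matrix of rank at most $r_1i\le\eps^2N'$.

\emph{Moving into the lattice.}
Let $Z'$ be block diagonal with $N'/i$ companion matrices of an irreducible polynomial of degree $i$.
It commutes with $x^{w'}$, because $w'$ is constant on each string.
Write $Z'V-VZ'=X'Y'$ with $r_2\ge r_1$ columns in $X'$, scaled by a power of $x$ so that $Y'$ is polynomial.
Let $i'$ be the largest power of two not exceeding $\eps^2N'/r_2$.
Let $A$ consist of $V$ and the columns of $Z'^tX'$ for $t<i'$, arranged in strings.
Then $A$ is structured, and $\ind A=O_k(\eps^2N\delta)$ by \eqref{eq:ind}.

Apply Lemma~\ref{lem:strings} to $\Lambda(A,w')$, $Z'$ and $i'$.
As thresholds take the $O_k(1/\eps)$ multiples of $\lceil\eps\delta\rceil$ needed to cover the range of its minima.
By \eqref{eq:sample}, the samples cost calls of negligible total rank.
We obtain a polynomial matrix $U'$, made of $Z'$-strings of vectors $u$ with $uA$ polynomial, such that $U'x^{w'}$ is reduced.
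Its degrees $w$ satisfy $w\ge w'$, since $\lat{U'x^{w'}}\subseteq\lat{x^{w'}}$.
The difference $\sum w-\sum w'$ is negligible, being at most $\ind A+N'\lceil\eps\delta\rceil+O_k(i'\delta)$.

By \eqref{eq:shift}, each $uZ'^jV$ with $j<i'$ is polynomial.
So $U=U'V$ is polynomial and structured, and $UM=(U'x^{w'})(x^{-w'}B)$ is reduced with degrees $w$.
The two bounds follow from \eqref{eq:wprime}.
\end{proof}

\subsection{Minimising Two Blocks}

Define the \emph{spread} of an integer vector $\sigma$ of length $2b$ as the sum of its $b$ largest entries minus the sum of its $b$ smallest entries.
It equals $\sum|\sigma-\theta_0|$, where $\theta_0$ is the $b$th smallest entry.

\begin{lemma}\label{lem:window}
Let $M=\left(\begin{smallmatrix}x^{a}&0\\ \Theta x^a&x^{a'}\end{smallmatrix}\right)$ be structured, with blocks of size $b$.
Suppose that $\sigma=(a,a')$ has $O_{k,\eps}(r)$ constant runs and spread $\kappa$.
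Suppose also that $\sigma\ge-\rho$ and that $\sum(\sigma-\rho)_+$ is negligible, where $\delta\le\rho\le k^3\delta$.
Then we can compute $U$ as in Lemma~\ref{lem:basis} with
\[
 \sum w\le\sum\sigma+\Delta_0,\qquad\sum(w-\rho-\delta)_+\text{ negligible},
\]
using calls of size $2b$ and total rank $O((\kappa+\Delta_0)\log^2k)$.
\end{lemma}
\begin{proof}
Let $\theta_0$ be as above and put $\kappa'=\kappa+\Delta_0$.
The hypotheses give $|\theta_0|\le2\rho$ and $\kappa'=O(b\rho)$.
By Lemma~\ref{lem:tri}, the lattice $\Gamma=\lat M$ satisfies the hypotheses of Lemma~\ref{lem:basis} with $\kappa'$.
We apply that lemma with $\Delta=2^j\Delta_0$, starting at the largest $j$ with $\Delta\le\kappa'$ and descending to $j=0$.
There are $O(\log k)$ stages.
It suffices to show that each threshold can be sampled by a call of rank $2\Delta$, for then each stage has total rank $O(\kappa'\log k)$.

In the first stage we sample directly.
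A vector $u$ extends to some $(v,u)$ with $\deg((v,u)M)\le\theta$ exactly when it lies in the kernel of $(\Theta,(\theta+1-a')_+,(a-\theta-1)_+)$.
The possible $v$ are then $-[u\Theta]+v'$, with $v'$ polynomial and $\deg v'_j\le\theta-a_j$.
If $\theta+1\le\theta_0$, the domain of this system has dimension at most $\kappa$; otherwise its codomain does.
So its rank is at most $\kappa\le2\Delta$.

In each later stage we use Lemma~\ref{lem:cvp} with the matrix $U$ of the preceding stage, for which $\deg\det U\le2\Delta$.
Only $O_k(\delta)$ terms of $(UM)^{-1}$ are needed, and Lemma~\ref{lem:arith} supplies them in structured form.
\end{proof}

\subsection{Sweeping Through the Blocks}

Take the system of Proposition~\ref{prop:halve} and pad $\Theta$ to size $N/2$.
Round $\alpha$ down and $\beta$ up to multiples of $\lceil\eps\delta\rceil$, and form $M$ and $e$ as in \eqref{eq:tent}.
Then $M$ is structured, $\sum e$ is negligible, and $e$ has $O(r/\eps)$ monotone runs.
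The diagonal exponents of $M$ lie in $[-2\delta,2\delta]$, and by Lemma~\ref{lem:tri} so do its minima.

We maintain structured matrices $T$ and $U_0$, initially $M$ and $I$, with these properties after $t$ sweeps:
\begin{enumerate}
\item $U_0$ is polynomial and $T\in U_0M\cdot\GL_N(\OO)$.
\item $T$ is lower triangular with diagonal $x^\sigma$, where $\sigma$ has $O_{k,\eps}(r)$ constant runs, and its $k$ diagonal blocks of size $b$ are diagonal matrices.
\item $\sigma\ge-2\delta$, and $\sum(\sigma-(t+2)\delta)_+$ is negligible.
\end{enumerate}
Let $h_j$ be the sum of $\sigma$ over block $j$.
For $j<k$, \emph{window} $j$ is the principal submatrix $M_j$ on blocks $j$ and $j+1$.
Let $\kappa_j$ be the spread of its exponents, and let $\mu_j$ be $h_j$ minus the sum of its $b$ smallest exponents.
Then
\begin{equation}\label{eq:mu}
 \mu_j\ge\max(0,\,h_j-h_{j+1}),\qquad \kappa_j=2\mu_j+h_{j+1}-h_j .
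\end{equation}

As long as $\mu=\sum_j\mu_j$ is at least $\eta b\delta$, we make a \emph{sweep}.
Choose the odd or the even windows, whichever have the larger sum of $\mu_j$.
These are disjoint.
For each of them Lemma~\ref{lem:window}, with $\rho=(t+2)\delta$, gives $U_jM_j=x^wE_j$ with $E_j\in\GL_{2b}(\OO)$.
Multiply the corresponding rows of $T$ and $U_0$ by $U_j$, and the corresponding columns of $T$ by $E_j^{-1}$.
The window becomes $x^w$.

Below the windows we use structured approximations of the $E_j^{-1}$.
The exact result $T'$ is block triangular with $k$ blocks, so $\deg T'^{-1}=O_k(\delta)$.
With $O_k(\delta)$ terms we can make the error have degree less than $-\deg T'^{-1}$, and such an error amounts to a further right factor in $\GL_N(\OO)$.
The new exponents $w$ are at least the minima of the window, hence at least $-2\delta$.
So the three properties persist.

\begin{lemma}\label{lem:sweeps}
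There are at most $10k^2\log k$ sweeps.
Throughout, $\deg\det U_0\le b\delta$, $h_k\le3b\delta$ and $\sum_j\kappa_j\le2\mu+5b\delta$.
The calls of all sweeps have total rank $O(k^2b\delta\log^3k)$.
\end{lemma}
\begin{proof}
Consider a treated window $j$, and let $\Sigma(p)$ be the sum of its first $p$ minima.
For some $p$, the number $\mu_j$ is the sum of the $p$ largest exponents in block $j$ minus the sum of the $p$ smallest in block $j+1$.
Sorting inside each block keeps the window triangular.
So convexity of $\Sigma$ and Lemma~\ref{lem:tri} give
\[
 \Sigma(b)\le\tfrac12\big(\Sigma(b-p)+\Sigma(b+p)\big)\le h_j-\mu_j/2 .
\]
The new exponents are sorted, are at least the minima, and exceed them by at most $\Delta_0$ in total.
Thus $h_j$ falls by at least $\mu_j/2-\Delta_0$, while $h_j+h_{j+1}$ grows by at most $\Delta_0$.

Put $\Phi=\sum_{j<k}(h_1+\dots+h_j)$.
For large $k$, a sweep lowers $\Phi$ by at least $\mu/4-k^2\Delta_0\ge\mu/5$.
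Initially $\Phi\le k^2b\delta$, and always $\Phi\ge-k^2b\delta$.
Hence the values of $\mu$ sum to at most $10k^2b\delta$ over all sweeps.
This bounds the number of sweeps as claimed.
In particular $\rho$ stays below $k^3\delta$, and $\deg\det U_0\le10k^3\Delta_0\log k\le b\delta$.

By Lemma~\ref{lem:tri}, $h_1+\dots+h_{k-1}$ is at least the sum of the first $N-b$ minima of $\lat T$.
By property 1 these are at least the corresponding minima of $\lat M$, whose sum is at least $\deg\det M-2b\delta$.
Since $\sum\sigma=\deg\det M+\deg\det U_0$, we get $h_k\le3b\delta$.
Also $h_1\ge-2b\delta$, so \eqref{eq:mu} gives $\sum\kappa_j\le2\mu+5b\delta$.
Summed over all sweeps, $\sum_j(\kappa_j+\Delta_0)$ is therefore $O(k^2b\delta\log k)$.
Lemma~\ref{lem:window} gives the last claim.
\end{proof}

\subsection{After the Sweeps}

When the sweeps stop, $\sigma$ is close to non-decreasing.
This lets us treat the whole matrix with calls of small rank.

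\begin{lemma}\label{lem:finish}
If $\mu<\eta b\delta$, we can compute a structured polynomial matrix $U$ such that $UM$ is reduced with non-decreasing degrees in $O_{k,\eps}(r)$ constant runs, and $\deg\det U=O(\eta N\delta)$.
The calls have size $N$ and total rank $O(b\delta\log^2k)$.
\end{lemma}
\begin{proof}
\emph{A non-decreasing approximation of $\sigma$.}
Let $w$ equal $\lceil\max_{j'\le j}h_{j'}/b\rceil$ on block $j$.
By \eqref{eq:mu}, $h_{j'}\le h_j+\mu$ for $j'\le j$.
Therefore $-2\delta\le w\le5\delta$ and $\sum w\le\sum\sigma+\eta N\delta+N$.
On one block, with mean $\bar\sigma$, we have $\sum(\sigma-\bar\sigma)_+=\sum(\bar\sigma-\sigma)_+\le\sum|\sigma-\theta|$ for every $\theta$.
Summing over the odd windows gives
\begin{equation}\label{eq:excess}
 \sum(\sigma-w)_+\le\sum_j\kappa_j\le7b\delta .
\end{equation}

\emph{An approximate factorisation.}
The matrix $W=T^{-1}x^\sigma$ is structured and block lower triangular, with identity blocks on the diagonal.
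We construct a structured $F$ of the same shape over $\F[x^{-1}]$ such that
\[
 FW=W_0+W_1,\qquad W_0\text{ lower triangular and polynomial},\qquad \rank W_1\le k^2\eps b .
\]
Let $A$ be any structured $b\times b$ matrix, with $r_1\ge r$ columns in its displacement factor.
Let $i$ be the largest power of two not exceeding $\eps b/r_1$, and let $\tilde A$ consist of the $S$-strings of length $i$ of rows $1,i+1,2i+1,\dots$ of $A$.
By \eqref{eq:shift}, $A-\tilde A$ has rank at most $\eps b$.
The matrix $\{\tilde A\}$ again consists of $b/i$ strings, so it is structured, and $A-\{\tilde A\}$ is a polynomial matrix plus one of rank at most $\eps b$.
Now put $F_{jj}=I$ and, for $j'=j-1,\dots,1$, put $F_{jj'}=-\{\tilde A\}$ with $A=\sum_{j'<p\le j}F_{jp}W_{pj'}$.
Then $(FW)_{jj'}=A-\{\tilde A\}$, as required.

\emph{A sublattice which is cheap to sample.}
For non-decreasing $v$ with entries $O_k(\delta)$, put $A_v=x^vFT^{-1}$ and
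\[
 \Gamma(v)=\Lambda(A_v,v)F=\lat{x^vF}\cap\lat T .
\]
We have $A_v=(x^vW_0x^{-v})x^{v-\sigma}+x^vW_1x^{-\sigma}$, and $x^vW_0x^{-v}$ is polynomial because $v$ is non-decreasing.
By \eqref{eq:ind},
\[
 \ind A_v\le\sum(\sigma-v)_++\text{negligible}.
\]
As $F\in\GL_N(\OO)$, the minima of $\Gamma(v)$ are $O_k(\delta)$, are at least $v$, and exceed $v$ by $\ind A_v$ in total.

Let $\lambda$ be the minima of $\Gamma(w)$.
By \eqref{eq:excess}, $\ind A_w\le8b\delta$, so $\sum\lambda\le\sum w+8b\delta$ and $\sum|\lambda|\le6N\delta$.
For the constant vector $v=k^3\delta$, property 3 shows that $\ind A_v$ is negligible.
Since $\Gamma(v)\subseteq\Gamma(w)$, the sum $\sum(\lambda-k^3\delta)_+$ is negligible as well.

Apply Lemma~\ref{lem:basis} to $\Gamma(w)\subseteq\lat T$ with $\rho=k^3\delta$, $\theta_0=0$, $\kappa=6N\delta$ and $\Delta=\eta N\delta$.
There are $O(\log^2k)$ thresholds, and by \eqref{eq:sample} each costs a call of rank $8b\delta$.
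We get $U_1$ with $U_1T$ reduced and
\[
 \deg\det U_1\le\sum\lambda+\eta N\delta-\sum\sigma=O(\eta N\delta).
\]
By property 1, $U=U_1U_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:halve}]
Make the sweeps and apply Lemma~\ref{lem:finish}.
The solutions of \eqref{eq:cvp} for the data \eqref{eq:tent} have degree $O(\delta)$.
So Lemma~\ref{lem:cvp} solves the given system \emph{exactly} with one last call, of size $N$ and rank $\deg\det U+\sum e=O(\eta N\delta)$.
After compressing all calls we have
\begin{align*}
 \sum_\nu D_\nu^\omega\delta_\nu
 &=O\big(b^{\omega-1}\cdot k^2b\delta\log^3k\big)+O\big(N^{\omega-1}(b\delta\log^2k+\eta N\delta)\big)\\
 &=O\big(k^{2-\omega}\log^3k+1/\log k\big)\,D^\omega\delta .
\end{align*}
The hidden constant is absolute and $\omega>2$, so this is at most $\frac12D^\omega\delta$ for large $k$.

With $k$ and $\eps$ fixed, the number of calls is bounded, and their parameters are within a constant factor of $(D,\delta,r)$.
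The other work is a bounded number of applications of Lemmas~\ref{lem:arith}, \ref{lem:strings} and \ref{lem:compress}, and of searches for irreducible polynomials of degree at most $N$.
Each search takes an expected $\Ot(N^2)$ operations \cite[Section 14.9]{vzGG}.
These lemmas give the stated cost and failure probability.
\end{proof}

\subsection{Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
If $L$ is bounded, use Proposition~\ref{prop:dense}.
Otherwise put
\[
 c_0=\frac{\omega-2}{10\log_2C},\qquad t=\lfloor c_0\log_2L\rfloor,
\]
so that $C^t\le L^{(\omega-2)/10}$.
Apply Proposition~\ref{prop:halve} recursively to depth $t$, and use Proposition~\ref{prop:dense} at the leaves.
This is allowed, since the value of $L$ at any node is at least $L/C^{2t}\ge L^{4/5}$.

The leaves cost $\Ot(2^{-t}D^\omega\delta)=\Ot(D^\omega\delta L^{-c_0})$ in total.
There are at most $C^t$ inner nodes, and each costs $C^{4t}\,\Ot(r^{\omega-2}D^2\delta+D^\omega)$.
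As $r^{\omega-2}D^2\delta+D^\omega\le2D^\omega\delta L^{2-\omega}$, they cost $\Ot(D^\omega\delta L^{-(\omega-2)/2})$ together.

The total failure probability is $O(D^2\delta/|\F|)$.
We make it small by working in an extension of degree $O(\log(D\delta))$, which costs logarithmic factors.
An $\F$-linear projection of the extension onto $\F$ sends solutions to solutions over $\F$.
We check the result by one multiplication, and start again if it is wrong or if the run exceeds a suitable multiple of the cost bound.
\end{proof}

\begin{remark}
The choices of $k$, $\eps$ and $C$ need only a positive lower bound on $\omega-2$.
So if the infimum of the exponents for matrix multiplication exceeds $2$, then one $c_0$ serves for all $\omega$.
\end{remark}

\begin{remark}
A $d\times d$ block Toeplitz matrix with $d\times d$ Toeplitz blocks becomes a Hankel system with parameters $(d,2d,2)$ when its block rows are reversed.
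Consistent systems of this kind over finite fields can therefore be solved exactly in $\Ot(d^{\omega+1-c_0})$ operations.
Using one Toeplitz level, as in \cite{BJS,KN}, gives $\Ot(d^{\omega+1})$.
\end{remark}

\section{Faster Implementation of Guruswami--Sudan}\label{sec:gs}

We return to the notation of Section~\ref{sec:codes} and fix an admissible triple $(s,\ell,\tau)$.

\subsection{Finding $Q$ From a Hankel System}

Write $Q=\sum_tQ_tz^t$, and let $R$ be as in Proposition~\ref{prop:NB}.
The functions $G$ and $z-R$ are local parameters at every $(P_i,z_i)$.
Expanding $Q$ in powers of $z-R$ shows that the multiplicity conditions are equivalent to
\begin{equation}\label{eq:key}
 \sum_{t\ge h}\binom th\,Q_t\,R^{t-h}\,G^{h-s}\in\Ring\qquad(0\le h<s).
\end{equation}

\begin{proposition}\label{prop:Q}
An interpolation polynomial can be computed in an expected $\Ot(\ell^{\omega-1}s^2q^{\omega+2-c_0})$ operations.
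\end{proposition}
\begin{proof}
Put $K=q+\lceil s^2q^2/\ell\rceil$.
Since $\ell=O(sq)$, we have $K=O(s^2q^2/\ell)$.

\emph{Unknowns.}
Let $d\le s(n-\tau)$ be least such that more than $n\binom{s+1}2$ monomials of $z$-degree at most $\ell$ have weight less than $d$.
Some non-zero $Q$ supported on these monomials satisfies \eqref{eq:key}.
By minimality of $d$ there are at most $n\binom{s+1}2+\ell+1$ of them.
Let $\alpha_{t,j}\le sq^2$ count those of the form $x^iy^jz^t$.
It is non-increasing in $j$ and $\alpha_{t,0}\le\alpha_{t,j}+q+1$, so $\sum_t\alpha_{t,0}=O(s^2q^2)$.
Cut each $Q_t$ as $\sum_ax^{aK}Q_{t,a}$, with pieces of $x$-degree less than $K$.
There are $O(\ell)$ pieces in all.
The coefficient of $y^j$ in $Q_{t,a}$ has degree less than $\min(K,(\alpha_{t,j}-aK)_+)$, a bound which is monotone in $j$.

\emph{Equations.}
In \eqref{eq:key}, the coefficient of $y^j$ is a rational function whose denominator divides $G^s$.
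It is a polynomial exactly when its coefficients of $x^{-1},\dots,x^{-K\lceil sq^2/K\rceil}$ vanish.
Cut this range into pieces of length $K$, numbered by $a'\ge0$.
There are $O(\ell)$ pairs $(h,a')$.

\emph{The matrix.}
Thus \eqref{eq:key} describes the kernel of a Hankel system with all $\beta_j=K$.
Its matrix $\Theta$ has $O(\ell)\times O(\ell)$ blocks of size $q$.
Block $((t,a),(h,a'))$ is the matrix of multiplication by
\[
 \binom th\,x^{(a+a')K}R^{t-h}G^{h-s}\ \in\ \K[y]/(y^q+y-x^{q+1}).
\]
The entries of a multiplication matrix are combinations of the coordinates of the multiplier with coefficients $\pm1$ and $x^{q+1}$.
We may therefore delete from each multiplier the terms with $x$-exponent outside $[-2K-q-1,-1]$, without changing the system.
Each block is still a multiplication matrix.
So it commutes with the matrix of multiplication by $y$, which differs from $S$ only in its last row.
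This gives $\Theta$ the type $(O(\ell),O(K))$, and the system has parameters $(qr,O(K),r)$ with $r=O(\ell)$.

The powers of $R$ modulo $G^s$ and the $O(\ell s)$ series expansions cost $\Ot(\ell s^2n)$.
Writing down $\Theta$ and its displacement factors costs $O(\ell^2q^2K)=O(\ell s^2q^4)$.
Theorem~\ref{thm:hankel} applies with $L=q$, and samples the kernel in $\Ot((\ell q)^\omega Kq^{-c_0})$ operations.
A sample is non-zero with probability at least $3/4$.
\end{proof}

\subsection{The Complete Decoder}

\begin{theorem}\label{thm:main}
There is $c=c(\omega)>0$ with the following property.
For every prime power $q$, every one-point Hermitian code of length $n=q^3$ and every admissible $(s,\ell,\tau)$, a Las Vegas algorithm finds all codewords within distance $\tau$ of any received word in an expected
\[
 \Ot\big(\ell^{\omega-1}s^2\,n^{(2+\omega)/3-c}\big)
\]
operations in $\F_{q^2}$, without precomputation.
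\end{theorem}
\begin{proof}
Take $c=c_0/3$ and compute $Q$ by Proposition~\ref{prop:Q}.
By Proposition~\ref{prop:NB} and $\ell=O(sq)$, its roots cost $\Ot(\ell^2sq^3+\ell s^2q^4)=\Ot(\ell s^2q^4)$.
There are at most $\ell$ of them.
We encode each by multipoint evaluation in $x$ and then in $y$, in $\Ot(n)$ operations, and discard those which are too far from the received word.
These costs are within the bound because $c_0\le\omega-2$.
\end{proof}

Table~\ref{tbl} compares this with the earlier bounds.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
Decoder & Field operations in big-$\Ot$\\
\midrule
Nielsen--Beelen \cite{NB}; Beelen--Rosenkilde--Solomatov \cite{BRS} & $\ell^{\omega}s\,n^{(2+\omega)/3}$\\
Beelen--Neiger \cite{BN}; Hu--Huang--Ma \cite{HHM} & $\ell^{\omega-1}s^2\,n^{(2+\omega)/3}$\\
Theorem~\ref{thm:main} & $\ell^{\omega-1}s^2\,n^{(2+\omega)/3-c}$\\
\bottomrule
\end{tabular}
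\caption{Guruswami--Sudan decoding of one-point Hermitian codes.}
\label{tbl}
\end{table}

\section{Conclusion}

For every $q$, one-point Hermitian codes can be list decoded to the Guruswami--Sudan radius polynomially faster than by dense module minimisation.
The interpolation step uses only that the matrix of the problem almost commutes with a shift, so the solver applies to other problems with two levels of Toeplitz structure.

The natural goal is quasi-linear decoding for all $q$, and we have not reached it.
Nor have we reached the exponent $4/3$, which the recursion would approach if it could be continued down to blocks of bounded size.
The obstacle is that each new basis is made of shorter strings than the one before.
The displacement rank therefore grows by a large constant factor at every level, and the recursion must stop early.
This is why $c$ is so small.

\appendices

\section{Arithmetic With Structured Matrices}\label{app:arith}

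\begin{proof}[Proof of Lemma~\ref{lem:arith}]
If $SA-AS=XY$, then $A$ is recovered from its first row by
\begin{equation}\label{eq:rec}
 A_{i+1,j}=A_{i,j-1}+(XY)_{ij},\qquad A_{i,0}=0 .
\end{equation}
Conversely, any first row and any $X,Y$ define by \eqref{eq:rec} a matrix whose displacement equals $XY$ outside the last row.
A product of polynomial matrices of degree $O(P)$ in which one of the three dimensions is $O(r)$ costs $\Ot(r^{\omega-2}N^2P)$.
It therefore suffices to compute first rows and displacement factors by such products.

Sums are immediate.
For products use $SAB-ABS=(SA-AS)B+A(SB-BS)$.
Submatrices and block matrices arise from sums and from products with selection matrices, which have displacement rank at most $2$.

For the inverse, $SE-ES=XY$ gives $SE^{-1}-E^{-1}S=-(E^{-1}X)(YE^{-1})$.
Invert the constant term of $E$ once, in $O(N^\omega)$ operations.
Then compute $O(P)$ terms of $E^{-1}X$, of $YE^{-1}$ and of the first row of $E^{-1}$ by divide and conquer: solve to half the precision, form the residual by one product, and solve again.
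These series have degree at most $P$.
Truncating them below $x^{-2P}$ and applying \eqref{eq:rec} thus leaves an error of degree less than $-P$.
\end{proof}

\section{Compressing a System of Small Rank}\label{app:compress}

We first treat a single polynomial unknown.

\begin{lemma}\label{lem:cover}
Let the field be infinite, let $p\ge K$, and let $\mathcal V_0$ have codimension $d$ in $\mathcal V=\F[x]_{<p}$.
There are at most $d/K+2$ polynomials $\gamma$ of degree at most $p-K$ such that the spaces $\gamma\F[x]_{<K}$ span $\mathcal V$ modulo $\mathcal V_0$.
\end{lemma}
\begin{proof}
Put $\mathcal A=\F[x]_{<K}$ and $\mathcal W=\F[x]_{\le p-K}$.
Starting from $\mathcal V_0$, add spaces $\gamma\mathcal A$ with $\gamma\in\mathcal W$ as long as one of them raises the dimension by $K$.
This happens at most $d/K$ times.
By Lemma~\ref{lem:flanders}, after adding one more such space the sum contains $a\mathcal W$ for some non-zero $a\in\mathcal A$.
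Finally take $\gamma$ of degree exactly $p-K$ and coprime to $a$.
Then $\gamma\mathcal A\cap a\mathcal W$ is spanned by $a\gamma$, so $\gamma\mathcal A+a\mathcal W$ has dimension $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Let $\mathcal X$ be the domain of the system and $\mathcal X_0$ its kernel.
Round $\alpha$ down to multiples of $K$, obtaining $\bar\alpha$, and let $\bar{\mathcal X}\subseteq\mathcal X$ be the subspace given by $\deg u_j<\bar\alpha_j$.
The vector $\bar\alpha$ has $O(rP/K)$ constant runs $J$, with values $\bar\alpha_J$.
Let $H_1$ have $3N$ rows.
On the columns in $J$, let it be a uniformly random Toeplitz matrix whose entries are polynomials of degree at most $\bar\alpha_J-K$.
We claim that
\begin{equation}\label{eq:span}
 \F[x]_{<K}^{3N}\,H_1+\mathcal X_0\supseteq\bar{\mathcal X}
\end{equation}
except with probability $NK/|\F|$.
This says that one of certain minors of order at most $NK$ is non-zero.
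By the Schwartz--Zippel lemma, it suffices to find one good $H_1$ over the algebraic closure.

For $\zeta\ne0$ let $f_{J,\zeta}$ have the entry $\zeta^{-j}$ at $j\in J$ and zeroes elsewhere.
Choose $|J|$ distinct values of $\zeta$ for each $J$.
Then $\bar{\mathcal X}$ is the direct sum of at most $N$ spaces $\F[x]_{<\bar\alpha_J}f_{J,\zeta}$.
Apply Lemma~\ref{lem:cover} to each non-zero summand in turn, modulo $\mathcal X_0$ and the earlier summands.
The codimensions sum to at most $NK$, so at most $3N$ polynomials are used.
Hence \eqref{eq:span} holds for a matrix with rows of the form
\[
 g_\nu=\sum_J\gamma_{\nu,J}\,f_{J,\zeta_\nu}\qquad(1\le\nu\le3N),\qquad\deg\gamma_{\nu,J}\le\bar\alpha_J-K .
\]
The condition is Zariski open in the $\zeta_\nu$, so we may move them to be pairwise distinct.
The rows $\sum_\nu\zeta_\nu^{\,i}g_\nu$, $1\le i\le3N$, then have the same span as the $g_\nu$.
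Their entries $\sum_\nu\gamma_{\nu,J}\zeta_\nu^{\,i-j}$ form Toeplitz blocks.
This proves the claim.

Stack $x^{\bar\alpha}$ on $H_1$ to get $H$, and put $\alpha^*=(\alpha-\bar\alpha,K,\dots,K)$.
Then $u^*\mapsto u^*H$ sends the vectors with $\deg u_j^*<\alpha^*_j$ into $\mathcal X$ and onto $\mathcal X/\mathcal X_0$.
The matrix $H$ has type $(O(rP/K),P)$, and $\alpha^*$ has $O(rP/K)$ monotone runs.

The system may be viewed as the bilinear form which sends $(u,f)$, where $\deg f_j<\beta_j$, to the coefficient of $x^{-1}$ in $u\Theta f^\top$.
A right-hand side is then a linear form in $f$ which vanishes on the right kernel.
Construct $H'$ and $\beta^*$ for the second argument in the same way, and consider the system $(H\Theta H'^\top,\alpha^*,\beta^*)$.
A right-hand side pulls back along $H'$ to an element of its image.
If $u^*$ is a preimage, then $u^*H$ gives the required linear form on the image of $H'$ and on the right kernel, hence everywhere.

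It remains to lower the degree of $\Theta^*=H\Theta H'^\top$, which has type $(O(rP/K),O(P))$.
Only its coefficients of $x^{-1},\dots,x^{-2K}$ matter.
Cut its displacement factors as $X=\sum_ax^{aK}X_a$ and $Y=\sum_{a'}x^{a'K}Y_{a'}$, with polynomial pieces of degree less than $K$.
Only the terms $x^{(a+a')K}X_aY_{a'}$ with $-3\le a+a'\le-1$ contribute to these coefficients.
Keep those $O(P/K)$ terms and the relevant coefficients of the first row, and rebuild the matrix by \eqref{eq:rec}.
The result defines the same Hankel system and has type $(O(rP^2/K^2),3K)$.
The cost follows from Lemma~\ref{lem:arith}.
\end{proof}

\end{document}
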